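\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{url}
\usepackage[OT2,T1]{fontenc}

\newtheorem*{introtheorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The comparison of local-global obstructions]{A short proof of the
comparison of local-global obstructions over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

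\begin{abstract}
Harbater, Hartmann, Karemaker and Pop showed that a smooth variety over a
semi-global field has local points at all rank one valuations exactly when it
has local points along the closed fiber of some regular model. This identifies
the corresponding Tate-Shafarevich sets. We give a short proof that needs no
henselizations, patching fields, or infinite sequences of blowups. A point over
a completion is traded for the condition that finitely many rational functions
lie in a maximal ideal, and compactness then produces the model in one step.
\end{abstract}

\maketitle

\section*{Introduction}

A local-global principle predicts that a variety over a field $F$ has a rational
point as soon as it has points over a given family of overfields. For torsors
under an algebraic group $G$, its failure is measured by a Tate-Shafarevich set,
which consists of the classes in $H^1(F,G)$ that become trivial over each member
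of the family. When $F$ is a global field, the family to use is that of the
completions at the places of $F$.

Now let $F$ be a \emph{semi-global field}, that is, a one-variable function field
over the fraction field of a complete discrete valuation ring $T$. Two kinds of
families are in use. The first kind consists of completions $F_v$. Here $v$ may
run over the set $\Omega_F$ of non-trivial valuations that are non-negative on
$T$, over the subset $\Omega^1_F$ of those of rank one, or over the set
$\Omega_F^{\mathrm{dvr}}$ of discrete valuations. The resulting obstruction sets
are written $\Sha_{\Omega_F}(F,G)$, $\Sha_{\Omega^1_F}(F,G)$ and
$\Sha_{\mathrm{dvr}}(F,G)$. The second kind comes from patching
\cite{HHK09,HHK15}. One fixes a regular projective $T$-model $\X$ of $F$ and
takes the fraction fields $F_P$ of its complete local rings at the points $P$ of
the closed fiber $X$. This gives an obstruction set $\Sha_X(F,G)$.

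The purpose of this paper is to give a simpler proof of the following result of
Harbater, Hartmann, Karemaker and Pop \cite[Theorem~3.4]{HHKP} (see
Theorem~\ref{thm:torsors}).

\begin{introtheorem*}
For a linear algebraic group $G$ over a semi-global field $F$, the inclusions
\[
\Sha_X(F,G)\subseteq\Sha_{\Omega_F}(F,G)\subseteq\Sha_{\Omega^1_F}(F,G)
\subseteq\Sha_{\mathrm{dvr}}(F,G)
\]
hold whenever $X$ is the closed fiber of a regular projective model $\X$ of $F$.
As $\X$ varies,
\[
\varinjlim_{\X}\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)=\Sha_{\Omega^1_F}(F,G).
\]
\end{introtheorem*}

We also prove the more general form for smooth varieties
\cite[Theorem~3.1]{HHKP}; see Theorem~\ref{thm:varieties}. Nothing is assumed
about the characteristic or the residue field of $T$.

The main difficulty is to pass from valuations to a model. In \cite{HHKP}, a
result on patching fields \cite[Proposition~5.8]{HHK15} shows that on any regular
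model, only finitely many of the fields $F_P$ lack a point of the variety. The
offending $P$ are blown up repeatedly. If this never stopped, an infinite chain
of them would define a valuation $v$, by a theorem of Lipman. A contradiction is
reached by descending a point from a completion to a henselization, comparing
henselizations in ranks one and two, and identifying the henselization at $v$
with the limit of those along the chain. A related comparison, between local
points on a Berkovich curve and on a fine enough model, was made by Mehmeti
\cite[Sections~3 and~4]{Meh} using analytic geometry.

We replace these steps by one calculation and one use of Tychonoff's theorem. Near
a smooth $F_v$-point, an affine change of variables defined over $F$ puts the
equations of the variety in the form $y=h(y)$, where the coefficients of $h$ lie
in $F$ and have positive value. Iteration solves this system over $F_P$ whenever
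these coefficients vanish at $P$ (Proposition~\ref{prop:newton}). By compactness,
finitely many such systems account for all valuations centered on the closed
fiber. Any regular model on which their coefficients define morphisms to $\PP^1$
then has the required property (Lemma~\ref{lem:compact}). This argument does not
distinguish between valuations of different ranks, or between closed and generic
points of $X$. For the opposite direction, the complete form of Nakayama's lemma
takes the place of the Weierstrass preparation and the reductions to the
projective line in \cite{HHKP}. The only deep result that we use is the existence
of regular models, which is also needed there; see Remark~\ref{rem:resolution}.

The tools themselves are classical. The change of variables is the usual rescaling
in the Hensel-Newton lemma (cf.\ \cite[Chapter~III, \S4]{Bou}). The compactness of
the space of valuations, and its use in constructing models, are due to Zariski
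\cite{Zar}. A form of Hensel's lemma that is locally uniform on that space
appears in work of Haran, Jarden and Pop \cite{HJP}. Our contribution is to show
that these tools give the comparison directly. We add nothing on whether the
inclusion in $\Sha_{\mathrm{dvr}}(F,G)$ is an equality; for related results on
flag varieties and quadrics, see \cite{GP} and \cite{BGG}.

\section{Completions of semi-global fields}\label{sec:completions}

In this section we fix notation and show that each field $F_v$ contains one of
the fields $F_P$. Let $T$ be a complete discrete valuation ring with uniformizer
$t$, residue field $k$ and fraction field $K$. Let $F/K$ be a finitely generated
field extension of transcendence degree one, not necessarily separable.

For a non-trivial valuation $v$ on $F$, we write $\cO_v$ for the valuation ring
and $\m_v$ for its maximal ideal. The sets $c\,\cO_v$ with $c\in F^\times$ form a
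basis of neighborhoods of $0$ for a topology on $F$, and $F_v$ is the completion
of $F$ in this topology. It is a topological field in which $F$ is dense, and its
topology is defined by an extension of $v$ with the same value group
\cite[Chapter~VI, \S5]{Bou}. The following facts are well known (for the first,
see \cite[Corollary~7.2]{HHK15}).

\begin{lemma}\label{lem:val}
\leavevmode
\begin{enumerate}
\item\label{val:dvr} $\Omega_F^{\mathrm{dvr}}\subseteq\Omega^1_F$.
\item\label{val:rank} For each $v\in\Omega_F$ there is a $w\in\Omega_F^1$ with
$F_v=F_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{val:dvr}) Let $v$ have value group $\ZZ$. If $a\in tT$, then $1+a$ is an
$n$-th power in $T$ for every $n$ invertible in $k$. So $v(1+a)=0$, and
$v(a)\ge0$. Taking $a=tb^n$ with $b\in T$ and letting $n$ grow gives $v(b)\geq0$.

(\ref{val:rank}) Any $x,y\in F^\times$ satisfy a non-trivial polynomial relation
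over $K$, two of whose terms must have the same value. So $v(x)$ and $v(y)$ are
$\ZZ$-linearly dependent modulo $v(K^\times)=\ZZ v(t)$. The value group thus has
finite rational rank, and hence a largest proper convex subgroup. Dividing by this
subgroup gives a rank one valuation $w$. For $0\ne c\in\m_w$ we have
$c\,\cO_w\subseteq\cO_v\subseteq\cO_w$. So $w$ lies in $\Omega^1_F$ and defines
the same topology as $v$.
\end{proof}

By a \emph{model} of $F$ we mean an integral projective $T$-scheme $\X$ with
function field $F$. It is flat over $T$ and has dimension two. Its \emph{closed
fiber} $X$ is the locus $t=0$. A model $\X'$ \emph{dominates} $\X$ if the identity
of $F$ extends to a $T$-morphism $\X'\to\X$. By resolution of singularities for
excellent surfaces (\cite{Lip}; see also \cite[Tag~0BGP]{Stacks}),
\begin{equation}\label{eq:res}
\text{every model is dominated by a regular model.}
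\end{equation}
Any two models are dominated by the closure of the diagonal point $\Spec F$ in
their product, so the regular models form a directed system.

For a point $P\in X$, closed or not, let $R_P\subset F$ be the local ring of $\X$
at $P$, let $\m_P$ be its maximal ideal, and let $\wh R_P$ be its $\m_P$-adic
completion. If $\X$ is regular, then $\wh R_P$ is a domain, and $F_P$ denotes its
fraction field. In the next two lemmas, $\X$ is regular and $P\in X$.

\begin{lemma}\label{lem:finite}
Let $A$ be $R_P$ or $\wh R_P$, and let $\p$ be a non-zero prime ideal of $A$ with
$t\notin\p$. Then $A/\p^n$ is a finite $T$-module for all $n\ge1$.
\end{lemma}

\begin{proof}
The prime $\p$ is neither zero nor maximal, so $\dim A=2$ and $\dim A/\p=1$. In
particular $P$ is a closed point, and its residue field is finite over $k$. Put
$M=A/\p^n$. Since $t\notin\p$, the local ring $M/tM$ is Artinian, and hence of
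finite dimension over $k$. Also $\bigcap_i t^iM=0$ by Krull's intersection
theorem. Since $T$ is complete, successive approximation shows that lifts of a
$k$-basis of $M/tM$ generate $M$ over $T$ \cite[Theorem~8.4]{Mat}.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $E$ be a field containing $F$. Every $R_P$-algebra homomorphism
$\wh R_P\to E$ is injective, and so extends to an $F$-embedding $F_P\to E$.
\end{lemma}

\begin{proof}
The kernel is a prime ideal that does not contain $t$. If it were non-zero, the
image would be finite over $T$ by Lemma~\ref{lem:finite}. But the image contains
$R_P$, whose fraction field $F$ is transcendental over $K$.
\end{proof}

The next statement is \cite[Proposition~1.4]{HHKP}. The use of the rings
$R_P/\p^n$ in the proof is taken from the treatment of discrete valuations in
\cite[Proposition~7.4]{HHK15}.

\begin{proposition}\label{prop:embed}
Let $\X$ be a regular model of $F$, and let $v\in\Omega_F$. Then there is an
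$F$-embedding $F_P\to F_v$ for some $P\in X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:val}(\ref{val:rank}) we may assume that $v$ is real-valued. By
the valuative criterion of properness, $\cO_v$ dominates the local ring of a point
$Q\in\X$, and $Q$ is not the generic point because $v$ is non-trivial. If
$Q\in X$, put $P=Q$. Otherwise let $P$ be a closed point in the closure of $Q$; it
lies on $X$ by properness. In both cases $R_P\subseteq\cO_v$, and
$\p=R_P\cap\m_v$ is the non-zero prime corresponding to $Q$.

Each ring $R_P/\p^n$ is $\m_P$-adically complete. Indeed, it is Artinian if $P=Q$.
If $P\ne Q$, then $t\notin\p$, so by Lemma~\ref{lem:finite} it is a local ring
that is finite over the complete local ring $T$. Hence
$\wh R_P/\p^n\wh R_P=R_P/\p^n$ for all $n$, which gives the first of the
$R_P$-algebra homomorphisms
\[
\wh R_P\longrightarrow\varprojlim_n R_P/\p^n\longrightarrow F_v.
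\]
For the second, let $c>0$ be the minimum of $v$ on a finite set of generators of
$\p$. Then $v\ge nc$ on $\p^n$, so the inclusion $R_P\to F_v$ extends to the
$\p$-adic completion. Now apply Lemma~\ref{lem:inj} to the composition.
\end{proof}

\section{Local points on smooth varieties}\label{sec:points}

In this section we pass from points over the fields $F_v$ to points over the
fields $F_P$ of a suitable model. An \emph{$F$-variety} is a separated $F$-scheme
of finite type, not necessarily connected. The first step turns a point over $F_v$
into a condition on finitely many elements of $F$.

\begin{proposition}\label{prop:newton}
Let $Z$ be a smooth $F$-variety, and let $v\in\Omega_F$ satisfy
$Z(F_v)\ne\emptyset$. Then there is a finite set
$S\subset\m_v\smallsetminus\{0\}$ with the following property: if $P$ is a point
on the closed fiber of any regular model and $S\subseteq\m_P$, then
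$Z(F_P)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $z\in Z(F_v)$. Since $Z$ is smooth, after replacing it by an open neighborhood
of the image of $z$ we may assume that
\[
Z=\Spec F[x_1,\dots,x_n]/(f_1,\dots,f_r),\qquad r\le n,
\]
and that the matrix $J=(\partial f_i/\partial x_j)_{1\le i,j\le r}$ is invertible
at $z\in F_v^n$ \cite[Tag~00TA]{Stacks}. Write $f$ for the column vector of the
$f_i$. Let $y=(y_1,\dots,y_r)$ be new variables, and let $(y,0)$ be the $n$-tuple
obtained by appending zeros. There is a finite Taylor expansion
\[
f\bigl(x+(y,0)\bigr)=f(x)+J(x)y+\sum_{|\alpha|\ge2}c_\alpha(x)y^\alpha,
\qquad c_\alpha\in F[x]^r.
\]
For $\lambda\in F^\times$ and $a\in F_v^n$ with $\det J(a)\neq0$, it gives
\begin{equation}\label{eq:rescale}
f\bigl(a+\lambda(y,0)\bigr)=\lambda J(a)\bigl(y-h_a(y)\bigr),
\end{equation}
where
\[
h_a(y)=-J(a)^{-1}\Bigl(\lambda^{-1}f(a)
+\sum_{|\alpha|\ge2}\lambda^{|\alpha|-1}c_\alpha(a)y^\alpha\Bigr).
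\]

Since $f(z)=0$, only positive powers of $\lambda$ occur in $h_z$. So we can fix
$\lambda\in F^\times$ with $v(\lambda)$ so large that all coefficients of $h_z$
have positive value. The coefficients of $h_a$ are continuous functions of $a$
near $z$, and $F$ is dense in $F_v$. So we can next fix $a\in F^n$ such that
$\det J(a)\ne0$ and all coefficients of $h:=h_a$ have positive value. These
coefficients lie in $F$. Let $S$ be the set of the non-zero ones.

Suppose that $S\subseteq\m_P$. Then $h$ maps $\wh R_P^{\,r}$ to itself, and for
each $i\ge0$ it takes vectors that are congruent modulo $\m_P^i\wh R_P$ to vectors
that are congruent modulo $\m_P^{i+1}\wh R_P$. The sequence
$0,h(0),h(h(0)),\dots$ therefore converges to some $b\in\wh R_P^{\,r}$ with
$h(b)=b$. With our choices, \eqref{eq:rescale} is an identity of polynomials over
$F$. Substituting $y=b$ shows that $a+\lambda(b,0)\in Z(F_P)$.
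\end{proof}

The second step does not involve the variety.

\begin{lemma}\label{lem:compact}
Suppose given a finite set $S_v\subset\m_v\smallsetminus\{0\}$ for each
$v\in\Omega_F$. Then there is a model $\Y$ of $F$ with the following property: if
$\X$ is a model dominating $\Y$ and $P\in X$, then $\m_P$ contains one of the sets
$S_v$.
\end{lemma}

\begin{proof}
Identify the set of subsets of $F$ with $\{0,1\}^F$, which is compact by
Tychonoff's theorem. Let $V$ be the set of valuation rings $\cO$ of $F$ with
$T\subseteq\cO$ and $t^{-1}\notin\cO$. It is closed in $\{0,1\}^F$, because it is
defined by conditions that each involve finitely many coordinates: $c\in\cO$, for
$c\in T$; $t^{-1}\notin\cO$; if $x,y\in\cO$ then $x-y,\,xy\in\cO$; and $x\in\cO$
or $x^{-1}\in\cO$, for $x\in F^\times$. The sets
\[
U_v=\{\cO\in V\mid s^{-1}\notin\cO\text{ for all }s\in S_v\}
\]
are open in $V$. Each member of $V$ equals $\cO_v$ for some $v\in\Omega_F$, and
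then lies in $U_v$. By compactness, $V=U_{v_1}\cup\dots\cup U_{v_m}$ for some
$v_1,\dots,v_m$.

Choose $g_1,\dots,g_N\in F^\times$ that generate $F$ over $K$ and include the
elements of $S_{v_1},\dots,S_{v_m}$. Let $\Y$ be the reduced closure of the image
of $(g_1,\dots,g_N)\colon\Spec F\to(\PP^1_T)^N$. This is a model of $F$.

Let $\X$ dominate $\Y$, and let $P\in X$. Each $g_j$ defines a morphism
$\X\to\PP^1_T$, so $R_P$ contains $g_j$ or $g_j^{-1}$. Like any local subring of
$F$, the ring $R_P$ is dominated by a valuation ring $\cO$ of $F$
\cite[Theorem~10.2]{Mat}. Since $t\in\m_P$, we have $\cO\in V$, and so
$\cO\in U_{v_i}$ for some $i$. If $s\in S_{v_i}$, then $s^{-1}\notin\cO$, and
hence $s^{-1}\notin R_P$. As $s$ is one of the $g_j$, it lies in $R_P$ and is not
a unit there. Thus $S_{v_i}\subseteq\m_P$.
\end{proof}

\begin{theorem}\label{thm:model}
Let $Z$ be a smooth $F$-variety with $Z(F_v)\ne\emptyset$ for all $v\in\Omega_F$.
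Then there is a model $\Y$ of $F$ such that $Z(F_P)\ne\emptyset$ for every regular
model $\X$ dominating $\Y$ and every $P\in X$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compact} to the sets given by Proposition~\ref{prop:newton}.
\end{proof}

\section{Comparison of local-global principles}

We now combine Proposition~\ref{prop:embed} and Theorem~\ref{thm:model}, first for
varieties and then for torsors.

\subsection{The comparison for smooth varieties}

\begin{theorem}\label{thm:varieties}
For a smooth variety $Z$ over a semi-global field $F$, the following conditions
are equivalent:
\begin{enumerate}
\item\label{it:model} For some regular model $\X$ of $F$, the variety $Z$ has an
$F_P$-point for each $P\in X$.
\item\label{it:one} $Z$ has an $F_v$-point for each $v\in\Omega^1_F$.
\item\label{it:all} $Z$ has an $F_v$-point for each $v\in\Omega_F$.
\end{enumerate}
\end{theorem}

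\begin{proof}
Proposition~\ref{prop:embed} gives (\ref{it:model})$\Rightarrow$(\ref{it:one}),
and Lemma~\ref{lem:val}(\ref{val:rank}) gives
(\ref{it:one})$\Rightarrow$(\ref{it:all}). Theorem~\ref{thm:model} and
\eqref{eq:res} give (\ref{it:all})$\Rightarrow$(\ref{it:model}).
\end{proof}

\begin{remark}\label{rem:resolution}
For $Z=\Spec F$ the theorem says that a regular model exists, so every proof needs
some form of resolution. Here it serves only to make the model regular, as the
following two variants show.
\begin{enumerate}
\item We used regularity only to know that $\wh R_P$ is a domain. By excellence,
this also holds for normal models. So the same proof gives the theorem for normal
models, with normalization in place of \eqref{eq:res}.
\item Suppose that one regular model $\X_0$ is given, as in \cite{HHKP}. A
rational map from $\X_0$ to a projective $T$-scheme becomes a morphism after
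finitely many blowups at closed points \cite[Theorem~9.2.7]{Liu}. Applied to
$\X_0\dashrightarrow\Y$, this can replace \eqref{eq:res}. In particular, the model
in condition~(\ref{it:model}) can be obtained from $\X_0$ by such blowups.
\end{enumerate}
\end{remark}

\subsection{The comparison for torsors}

Let $G$ be a linear algebraic group over $F$, by which we mean a smooth affine
$F$-group scheme of finite type. Each of the obstruction sets of the introduction
has the form
\[
\ker\Bigl(H^1(F,G)\to\prod_E H^1(E,G)\Bigr),
\]
where $E$ runs over the fields $F_P$ with $P\in X$, or over the fields $F_v$ with
$v$ in $\Omega_F$, $\Omega_F^1$ or $\Omega_F^{\mathrm{dvr}}$.

\begin{theorem}\label{thm:torsors}
Every regular model $\X$ of $F$ satisfies
\[
\Sha_X(F,G)\subseteq\Sha_{\Omega_F}(F,G)\subseteq\Sha_{\Omega^1_F}(F,G)
\subseteq\Sha_{\mathrm{dvr}}(F,G).
\]
If a regular model $\X'$ dominates $\X$, then
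$\Sha_X(F,G)\subseteq\Sha_{X'}(F,G)$. With respect to these inclusions,
\[
\varinjlim_{\X}\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)=\Sha_{\Omega^1_F}(F,G).
\]
\end{theorem}

\begin{proof}
A class in $H^1(F,G)$ is represented by a $G$-torsor $Z$, and it becomes trivial
over a field $E\supseteq F$ exactly when $Z(E)\ne\emptyset$. Smoothness passes
from $G$ to $Z$, so Theorem~\ref{thm:varieties} gives
\[
\bigcup_{\X}\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)=\Sha_{\Omega^1_F}(F,G).
\]
Together with Lemma~\ref{lem:val}(\ref{val:dvr}), this proves the first assertion.

Now let $\X'$ dominate $\X$. A point $P'\in X'$ maps to a point $P\in X$, and the
local inclusion $R_P\subseteq R_{P'}$ induces a homomorphism
$\wh R_P\to\wh R_{P'}\subset F_{P'}$. By Lemma~\ref{lem:inj}, $F_P$ embeds in
$F_{P'}$ over $F$. Hence $\Sha_X(F,G)\subseteq\Sha_{X'}(F,G)$, and the direct
limit is the union above.
\end{proof}

\end{document}
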